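\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\PP}{\mathcal P}

\newtheorem*{main}{Main Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\title[The Odell--Schlumprecht renorming theorem]
{A Short Proof of the Odell--Schlumprecht Renorming Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Renorming, reflexive Banach space, spreading model, $\ell_1$, $c_0$}
\subjclass[2020]{46B03, 46B10, 46B20}

\begin{document}

\begin{abstract}
Odell and Schlumprecht proved that every separable Banach space has an
equivalent strictly convex norm in which the limits
$\lim_m\lim_n\tn{x_m\pm x_n}$ detect norm convergence, $\ell_1$-subsequences
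and $c_0$-subsequences. It is shown that one explicit norm on $C[0,1]$, built
from maxima over dyadic intervals, does this for all separable spaces at once.
The proof uses little more than uniform continuity and nested intervals.
\end{abstract}

\maketitle

\section{Introduction}

It is an old question whether reflexivity can be read off from the shape of a
well chosen unit ball. Uniformly convex spaces are reflexive, but Day \cite{D}
found reflexive spaces with no uniformly convex renorming. In 1971 V.~D.~Milman
\cite{Mi} proposed a weaker condition on a norm $\tn\cdot$: a bounded sequence
should converge whenever
\[
\lim_m\lim_n\tn{x_m+x_n}=2\lim_n\tn{x_n}. \tag{$*$}
\]
James' theorem \cite{J} shows that a Banach space with such a norm is reflexive.
Odell and Schlumprecht \cite{OS} established the converse for separable spaces
(see also the survey \cite{G}). Their norm also detects $\ell_1$ and $c_0$, and
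Halbeisen and Odell \cite{HO} later studied this phenomenon for asymptotic
models. Without separability, H\'ajek and Johanis \cite{HJ} characterized
reflexivity by a variant with weak convergence in the conclusion; see
\cite{DK} for the nonseparable problem with norm convergence.

Our purpose is to give a simpler proof of the full theorem of \cite{OS}. Scalars
are real, as they are there, and a hypothesis involving limits includes the
assumption that they exist and are finite.

\begin{main}[Odell and Schlumprecht]
On each separable Banach space $X$ there is an equivalent strictly convex norm
$\tn\cdot$ such that the following hold for all sequences $(x_n)\subseteq X$.
\begin{enumerate}
\item[a)] If $(x_n)$ is relatively weakly compact and satisfies $(*)$, then it
converges in norm.
\item[b)] If $\lim_m\lim_n\tn{x_m\pm x_n}=2\lim_n\tn{x_n}>0$ for both signs,
then $(x_n)$ has a subsequence equivalent to the unit vector basis of $\ell_1$.
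\item[c)] If $(x_n)$ is weakly null and
$\lim_m\lim_n\tn{x_m+x_n}=\lim_n\tn{x_n}>0$, then $(x_n)$ has a subsequence
equivalent to the unit vector basis of $c_0$.
\end{enumerate}
\end{main}

The only earlier method known to us is that of \cite{OS}, which grows out of the
theory of types \cite{KM}, \cite{M}. One first proves that the expressions
$\bigl\|\,\|y\|c+y\bigr\|+\bigl\|\,\|y\|c-y\bigr\|$ are norms in $y$, and sums
them over a countable dense set of vectors $c$. The hypotheses of a) and b) are
then converted into identities for
$\lim_m\lim_n\|y+\beta_1x_m+\beta_2x_n\|$, with $y,\beta_1,\beta_2$ as
parameters. Two inductions with summable errors turn these identities into lower
estimates for linear combinations. For a) one must also subtract the weak limit
and go through the identities a second time.

None of these steps is needed if one works in $C[0,1]$ with the norm
\eqref{norm} below. For that norm $(*)$ has a concrete consequence: if the
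maxima of the functions $f_n$ on an interval $I$ tend to a limit above a level
$a$, then each late $f_m$ lies above $a$ on a whole subinterval which again has
this property. Repeating this along one chain of intervals proves a), and
repeating it along a binary tree proves b). Part c) comes from the same
partition estimate that underlies this observation.

Several ingredients have precedents. Clarkson \cite{C} obtained strictly convex
norms by embedding into $C[0,1]$ and adding a Hilbertian term. A norm on
$C[0,1]$ made from the suprema of $|f|$ over a countable base is studied, for
other purposes, in \cite{AHNTT}, and oscillations on intervals are a familiar
tool in renorming spaces of continuous functions (e.g., \cite{HJNR}).
Lemma~\ref{partition} is an elementary relative of Pomper's description of types
over $C(K)$ by semicontinuous functions \cite{P}. The tree in b) is an
independent family in the sense of Rosenthal \cite{R}. From \cite{OS} we keep
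the passage of an equality from a sum to its terms (Lemma~\ref{terms}), the
uniqueness of the cluster point in a), and the final selection in c). All of
these steps are proved below. What we believe to be new is the use of
\eqref{norm} for this theorem, together with the nested interval argument.

The proof occupies \S2, and \S3 recalls the principal consequences.

\section{Proof of the Main Theorem}

We begin by recalling three textbook facts (see \cite{AK}). Every separable
Banach space is linearly isometric to a subspace of $C[0,1]$ (Banach--Mazur).
Every sequence in a weakly compact set has a weakly convergent subsequence
(Eberlein--\v Smulian). Every weakly null sequence which is not norm null has a
basic subsequence bounded away from $0$ (Bessaga--Pe\l czy\'nski).

The assertions of the Main Theorem pass to closed subspaces, so we may take
$X=C[0,1]$, with its supremum norm $\|\cdot\|$. Let $\D$ be the set of closed
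dyadic intervals $[(j-1)2^{-k},j2^{-k}]$, where $k\ge0$ and $1\le j\le2^k$.
Their lengths satisfy $\sum_{I\in\D}|I|^2=2$. Define
\begin{equation}\label{norm}
\tn f=\|f\|_{L_2}+\sum_{I\in\D}|I|^2
\Bigl(\max_I f+\max_I(-f)+\max_I|f|\Bigr).
\end{equation}
Each bracket is a seminorm, being the oscillation of $f$ on $I$ plus
$\max_I|f|$. So $\tn\cdot$ is a norm, and $\|f\|\le\tn f\le7\|f\|$. It is
strictly convex, since equality in its triangle inequality forces equality in
that of $L_2$.

Let $\PP$ be the countable family of functionals $\|f\|_{L_2}$, $\max_If$,
$\max_I(-f)$, $\max_I|f|$ occurring in \eqref{norm}. Each $p\in\PP$ is sublinear
with $|p(f)|\le\|f\|$, and $\tn\cdot=\sum_{p\in\PP}w_p\,p$ with positive summable
weights $w_p$. Call a bounded sequence $(f_n)$ \emph{settled} if
$\lim_np(f_n)$ and $\lim_m\lim_np(f_m\pm f_n)$ exist for all $p\in\PP$. By
diagonalization every bounded sequence has a settled subsequence. Note that the
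hypotheses of a), b), c), and the property of being settled, are preserved on
passing to a subsequence or to $(-f_n)$. For a settled sequence and $I\in\D$ we
write
\[
\alpha(I)=\lim_n\max_If_n .
\]

\begin{lemma}\label{terms}
Let $(f_n)$ be settled, let $p\in\PP$ and let $\sigma\in\{-1,1\}$.
\begin{enumerate}
\item[a)] If $\lim_m\lim_n\tn{f_m+\sigma f_n}=2\lim_n\tn{f_n}$, then
\[
\lim_m\lim_np(f_m+\sigma f_n)=\lim_np(f_n)+\lim_np(\sigma f_n).
\]
\item[b)] If $(f_n)$ is weakly null and
$\lim_m\lim_n\tn{f_m+f_n}=\lim_n\tn{f_n}$, then
\[
\lim_m\lim_np(f_m+f_n)=\lim_np(f_n).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
In a) we have ``$\le$'' for every $p$ by subadditivity. In b) we have ``$\ge$''
for every $p$, because a continuous convex function is weakly lower
semicontinuous. Multiply by $w_p$ and sum over $p$. By dominated convergence and
the hypothesis the two sums agree, so none of the inequalities is strict.
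\end{proof}

\begin{lemma}\label{partition}
Given $g\in C[0,1]$, $I\in\D$ and $\ep>0$, there is a finite family $\J$ of
dyadic subintervals of $I$ such that for all $h\in C[0,1]$,
\[
\max_{J\in\J}\Bigl(\min_Jg+\max_Jh\Bigr)\le\max_I(g+h)
\le\max_{J\in\J}\Bigl(\min_Jg+\max_Jh\Bigr)+\ep .
\]
\end{lemma}

\begin{proof}
Cut $I$ into equal dyadic intervals so short that $g$ oscillates by at most
$\ep$ on each.
\end{proof}

The next lemma is the main point.

\begin{lemma}\label{key}
Let $(f_n)$ be settled and satisfy $(*)$. If $I\in\D$ and $\alpha(I)>a$, then for
every sufficiently large $m$ there is a dyadic interval $J\subseteq I$ with
\[
\min_Jf_m>a\qquad\text{and}\qquad\alpha(J)>a .
\]
\end{lemma}

\begin{proof}
Write $\alpha(I)=a+3\ep$. By Lemma~\ref{terms}\,a), all large $m$ satisfy
\[
\max_If_m<\alpha(I)+\ep\qquad\text{and}\qquad
\lim_n\max_I(f_m+f_n)>2\alpha(I)-\ep .
\]
Fix such an $m$. Apply Lemma~\ref{partition} with $g=f_m$ and $h=f_n$, and let
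$n\to\infty$. This gives a dyadic $J\subseteq I$ with
\[
\min_Jf_m+\alpha(J)>2\alpha(I)-2\ep .
\]
Both summands are less than $\alpha(I)+\ep$. Hence both are greater than
$\alpha(I)-3\ep=a$.
\end{proof}

We can now verify the three assertions of the Main Theorem.

\begin{proof}[Proof of \textup{a)}]
Let $(f_n)$ be relatively weakly compact and satisfy $(*)$. If $f$ and $g$ are
norm cluster points of $(f_n)$, then $(*)$ gives $\tn{f+g}=2\tn f=2\tn g$, so
$f=g$ by strict convexity. It therefore suffices to show that every subsequence
has a norm convergent subsequence. So we may assume that $(f_n)$ is settled and
converges weakly to some $f$.

We claim that $\alpha(I)\le\max_If$ for all $I\in\D$. If not, choose $a$ with
$\max_If<a<\alpha(I)$. Repeated use of Lemma~\ref{key} gives $m_1<m_2<\cdots$
and closed intervals $I\supseteq J_1\supseteq J_2\supseteq\cdots$ with
$f_{m_k}>a$ on $J_k$. At a point $t\in\bigcap_kJ_k$ we get
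$f(t)=\lim_kf_{m_k}(t)\ge a$, a contradiction.

Given $\ep>0$, the claim and Lemma~\ref{partition}, with $I=[0,1]$, $g=-f$ and
$h=f_n$, yield
\[
\limsup_n\max_{[0,1]}(f_n-f)\le
\max_{J\in\J}\Bigl(\alpha(J)-\max_Jf\Bigr)+\ep\le\ep .
\]
The same applies to $(-f_n)$ and $-f$. Thus $\|f_n-f\|\to0$.
\end{proof}

\begin{proof}[Proof of \textup{b)}]
Let $(f_n)$ satisfy the hypothesis of b). We may assume it is settled. Put
$\beta(I)=\lim_n\max_I(-f_n)$. Lemma~\ref{terms}\,a), with $\sigma=-1$ and
$p(f)=\max_I|f|$, gives the equality in
\[
2\max\{\alpha(I),\beta(I)\}=\lim_m\lim_n\max_I|f_m-f_n|\le\alpha(I)+\beta(I),
\]
and the inequality comes from estimating $f_m-f_n$ and $f_n-f_m$ separately.
Hence $\alpha=\beta$. In particular $\alpha([0,1])=\lim_n\|f_n\|>0$.

Fix $0<a<\alpha([0,1])$ and call $I\in\D$ \emph{large} if $\alpha(I)>a$. Apply
Lemma~\ref{key} to $(f_n)$ and to $(-f_n)$. Since $\alpha=\beta$, we find that if
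$I$ is large, then for all sufficiently big $m$ it contains a large interval on
which $f_m>a$ and a large interval on which $-f_m>a$. One $m$ will serve for any
finite number of large intervals. Starting from $[0,1]$, we thus obtain
inductively $m_1<m_2<\cdots$ and, for each $k$ and each $\theta\in\{-1,1\}^k$, a
large interval on which $\theta_if_{m_i}>a$ for all $i\le k$. Given scalars
$c_1,\dots,c_k$, evaluate at a point of the interval corresponding to their
signs to get
\[
\Bigl\|\sum_{i=1}^kc_if_{m_i}\Bigr\|\ge a\sum_{i=1}^k|c_i| .
\]
As $(f_{m_i})$ is bounded, it is equivalent to the unit vector basis of
$\ell_1$.
\end{proof}

\begin{proof}[Proof of \textup{c)}]
Let $(f_n)$ satisfy the hypothesis of c). We may assume it is settled, basic and
bounded away from $0$. For $g\in C[0,1]$ put $\tau(g)=\limsup_n\|g+f_n\|$. Then
$\|g\|\le\tau(g)$, since $(f_n)$ is weakly null. We claim that
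\begin{equation}\label{tau}
\limsup_m\tau(g+f_m)\le\tau(g).
\end{equation}
Indeed, $\lim_m\lim_n\max_J(f_m+f_n)=\alpha(J)$ for all $J\in\D$, by
Lemma~\ref{terms}\,b). Use Lemma~\ref{partition} on $[0,1]$, first with
$h=f_m+f_n$ and then with $h=f_n$:
\[
\limsup_m\limsup_n\max_{[0,1]}(g+f_m+f_n)
\le\max_{J\in\J}\Bigl(\min_Jg+\alpha(J)\Bigr)+\ep\le\tau(g)+\ep .
\]
The same estimate for $-g$ and $(-f_n)$ completes the proof of \eqref{tau}.

Fix $K>\tau(0)$. By \eqref{tau}, if $\tau(g)<K$ then $\tau(g+f_m)<K$ for all
large $m$. So we can choose $m_1<m_2<\cdots$ inductively, meeting finitely many
conditions at each step, such that
\[
\Bigl\|\sum_{i\in F}f_{m_i}\Bigr\|\le\tau\Bigl(\sum_{i\in F}f_{m_i}\Bigr)<K
\quad\text{for all finite }F\subseteq\mathbb N .
\]
Separating positive and negative terms gives $\sum_i|f_{m_i}(t)|\le2K$ for every
$t$. Hence $\|\sum c_if_{m_i}\|\le2K\max_i|c_i|$ for all finitely supported
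$(c_i)$. A reverse estimate holds because $(f_{m_i})$ is basic and bounded away
from $0$. Thus $(f_{m_i})$ is equivalent to the unit vector basis of $c_0$.
\end{proof}

The Main Theorem is proved. The two supplements to it noted in \cite{OS} are
also available here.

\begin{remark}
1. The proof applies equally to $\|\cdot\|+\frac\ep7\tn\cdot$, which differs
from \eqref{norm} only in its weights. So the new norm on $X$ can be placed
between the given norm and $1+\ep$ times it.

2. For complex $X$, renorm the underlying real space as above and put
$N(x)=\int_0^{2\pi}\tn{e^{is}x}\,ds$. This is an equivalent strictly convex
complex norm. The integrands are equi-Lipschitz in $s$ for $x$ in a bounded set.
So every bounded sequence has a subsequence along which
$\lim_n\tn{e^{is}x_n}$ and $\lim_m\lim_n\tn{e^{is}(x_m\pm x_n)}$ exist and are
continuous in $s$. The proof of Lemma~\ref{terms}, with the integral in place of
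the sum, transfers each of the three hypotheses from $N$ to $\tn\cdot$ along
this subsequence. Now a) follows from the uniqueness of cluster points, as
before. In b) we obtain a bounded sequence with no weakly Cauchy subsequence,
and by Dor's theorem \cite{Do} any such sequence has a subsequence equivalent to
the unit vector basis of complex $\ell_1$. In c), pass to a complex basic
subsequence, and get the upper estimate by splitting the coefficients into real
and imaginary parts.
\end{remark}

\section{Corollaries}

The following consequences are due to Odell and Schlumprecht \cite{OS}. The
first answers Milman's question for separable spaces.

\begin{corollary}
A separable Banach space is reflexive if and only if it has an equivalent norm
in which every bounded sequence satisfying $(*)$ converges.
\end{corollary}

\begin{proof}
Bounded sets in a reflexive space are relatively weakly compact, so part a) of
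the Main Theorem supplies the norm. Conversely, suppose $\tn\cdot$ is such a
norm and $x^*$ is a functional of norm one. Take unit vectors $x_n$ with
$x^*(x_n)\to1$. Since $x^*(x_m+x_n)\le\tn{x_m+x_n}\le2$, a subsequence satisfies
$(*)$, and $x^*$ attains its norm at the limit of that subsequence. By James'
theorem \cite{J}, a Banach space on which every functional attains its norm is
reflexive.
\end{proof}

Applying parts b) and c) gives the second.

\begin{corollary}
Let $X$ be a separable Banach space.
\begin{enumerate}
\item[a)] If for each equivalent norm $\tn\cdot$ there is a normalized sequence
with $\lim_m\lim_n\tn{x_m\pm x_n}=2$, then $\ell_1$ embeds into $X$.
\item[b)] If for each equivalent norm $\tn\cdot$ there is a normalized weakly
null sequence with $\lim_m\lim_n\tn{x_m+x_n}=1$, then $c_0$ embeds into $X$.
\end{enumerate}
\end{corollary}

In each case it is enough to test the single norm that $X$ inherits from
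\eqref{norm} through an embedding into $C[0,1]$.

\begin{thebibliography}{AHNTT}

\bibitem[AHNTT]{AHNTT} T.~A.~Abrahamsen, P.~H\'ajek, O.~Nygaard, J.~Talponen and
S.~Troyanski, \emph{Diameter 2 properties and convexity}, Studia Math.
\textbf{232} (2016), 227--242; arXiv:1506.05237.

\bibitem[AK]{AK} F.~Albiac and N.~J.~Kalton, \emph{Topics in Banach Space
Theory}, Graduate Texts in Math. 233, Springer, 2006.

\bibitem[C]{C} J.~A.~Clarkson, \emph{Uniformly convex spaces}, Trans. Amer.
Math. Soc. \textbf{40} (1936), 396--414.

\bibitem[D]{D} M.~M.~Day, \emph{Reflexive Banach spaces not isomorphic to
uniformly convex spaces}, Bull. Amer. Math. Soc. \textbf{47} (1941), 313--317.

\bibitem[DK]{DK} S.~J.~Dilworth and D.~Kutzarova, \emph{$2$-rotund norms for
generalized Baernstein spaces and their duals}, arXiv:2311.17014.

\bibitem[Do]{Do} L.~E.~Dor, \emph{On sequences spanning a complex $\ell_1$
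space}, Proc. Amer. Math. Soc. \textbf{47} (1975), 515--516.

\bibitem[G]{G} G.~Godefroy, \emph{Renormings of Banach spaces}, Handbook of the
Geometry of Banach Spaces, Vol.~I, North-Holland, 2001, 781--835.

\bibitem[HJ]{HJ} P.~H\'ajek and M.~Johanis, \emph{Characterization of
reflexivity by equivalent renorming}, J. Funct. Anal. \textbf{211} (2004),
163--172.

\bibitem[HO]{HO} L.~Halbeisen and E.~Odell, \emph{On asymptotic models in Banach
spaces}, Israel J. Math. \textbf{139} (2004), 253--291; arXiv:math/0110146.

\bibitem[HJNR]{HJNR} R.~Haydon, J.~E.~Jayne, I.~Namioka and C.~A.~Rogers,
\emph{Continuous functions on totally ordered spaces that are compact in their
order topologies}, J. Funct. Anal. \textbf{178} (2000), 23--63.

\bibitem[J]{J} R.~C.~James, \emph{Characterizations of reflexivity}, Studia
Math. \textbf{23} (1964), 205--216.

\bibitem[KM]{KM} J.-L.~Krivine and B.~Maurey, \emph{Espaces de Banach stables},
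Israel J. Math. \textbf{39} (1981), 273--295.

\bibitem[M]{M} B.~Maurey, \emph{Types and $\ell_1$-subspaces}, Longhorn Notes,
Texas Functional Analysis Seminar 1982--1983, 123--137.

\bibitem[Mi]{Mi} V.~D.~Milman, \emph{Geometric theory of Banach spaces. II.
Geometry of the unit ball}, Uspehi Mat. Nauk \textbf{26} (1971), no.~6, 73--149.

\bibitem[OS]{OS} E.~Odell and Th.~Schlumprecht, \emph{Asymptotic properties of
Banach spaces under renormings}, J. Amer. Math. Soc. \textbf{11} (1998),
175--188; arXiv:math/9709217.

\bibitem[P]{P} M.~Pomper, \emph{Types over $C(K)$ spaces}, J. Aust. Math. Soc.
\textbf{77} (2004), 17--28.

\bibitem[R]{R} H.~P.~Rosenthal, \emph{A characterization of Banach spaces
containing $\ell^1$}, Proc. Nat. Acad. Sci. U.S.A. \textbf{71} (1974),
2411--2413.

\end{thebibliography}

\end{document}
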